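\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\ind{\mathbf{1}}
\def\Ob{\overline{\Omega}}
\def\Md{\mathcal{M}_{div}(\Omega)}
\def\Me{M^\alpha_\ve}
\def\K{\mathcal{K}}
\def\dist{\operatorname{dist}}

\title{Sharp estimates and convergence of minimizers for a Modica--Mortola type approximation of branched transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oudet and Santambrogio approximated the branched transportation energy $M^\alpha$ by elliptic energies $\Me$. These energies do not control the mass of a vector field, so their $\Gamma$-convergence does not make minimizers converge. We prove that, in a smooth domain of any dimension, every minimizer under the constraint $\nabla\cdot u=f$ satisfies $\|u\|_{L^1}\le C\|f\|_{L^1}$, uniformly in $\ve$. We deduce that minimizers converge, up to subsequences, to optimal networks whenever the data converge weakly as measures, with no condition on the size of their $L^2$ norms. We also determine the minimal energy up to constant factors, uniformly in $\ve$ and $f$.
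\end{abstract}

\section{Introduction}

In branched transportation, moving a mass $\theta$ along a length $l$ costs $\theta^\alpha l$, with $0<\alpha<1$. Joint travel is rewarded, and optimal flows are ramified networks. The model goes back to Gilbert \cite{Gil} for finite graphs. Xia \cite{Xia03,Xia04} extended it to general measures, as the minimization of an energy $M^\alpha$ over vector measures with a given divergence $\mu$. The book \cite{BCM} presents the theory.

To compute such networks, Oudet and Santambrogio \cite{San,OS} replaced $M^\alpha$ by
\[
\Me(u)=\ve^{-\gamma_1}\int_\Omega|u|^\beta+\ve^{\gamma_2}\int_\Omega|\nabla u|^2 ,
\]
where $\Omega\subset\R^d$, $1-1/d<\alpha<1$, and the exponents are given in \eqref{exponents}. This energy spreads a line of multiplicity one over a tube whose width is of order
\[
\delta:=\ve^{\gamma_2/(d+1)} .
\]
They proved that $\Me$ $\Gamma$-converges to a multiple $c_0M^\alpha$ when $d=2$. Two further steps are needed to approximate the minimization problem itself, as pointed out in the long version of \cite{San}: the divergence constraint has to be included, and minimizers have to be compact.

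Monteil \cite{Mon} took the first step. He showed that for $d=2$ one may impose $\nabla\cdot u=f_\ve$, provided that $f_\ve\rightharpoonup\mu$ and
\begin{equation}\label{growth}
\ve^{\gamma_2}\|f_\ve\|_{L^2}^2\to0 .
\end{equation}
The extension of the $\Gamma$-convergence to every dimension is in his thesis \cite{Thesis}. Other concave costs are studied in \cite{Wirth,MP}.

To my knowledge the second step has remained open. Equicoercivity is known for other phase field models \cite{CFM}, but it fails for $\Me$: a small vortex with a large flux can have bounded energy and arbitrarily large mass. For $M^\alpha$ one simply erases the cycles of a flow. For $\Me$ this operation destroys the $H^1$ regularity.

We settle the compactness question and remove the assumption \eqref{growth}. Throughout, $d\ge2$, $1-1/d<\alpha<1$, and $\Omega$ is a bounded connected Lipschitz open set. Competitors lie in $H^1_0=H^1_0(\Omega,\R^d)$; Remark \ref{slip} discusses the condition $u\cdot n=0$. For $f$ in the space $L^2_0$ of $L^2$ functions on $\Omega$ with zero integral, put
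\[
d^\alpha_\ve(f)=\min_{\nabla\cdot u=f}\Me(u),\qquad D(f)=\min_{\nabla\cdot u=f}\int_\Omega|\nabla u|^2 .
\]
The quantity $D(f)$ is comparable to $\|f\|_{L^2}^2$. Let $d^\alpha(\mu)$ be the minimum of $M^\alpha$ under the constraint $\nabla\cdot u=\mu$. We write $\overline M^\alpha_\ve$ and $\overline M^\alpha$ for the functionals $\Me$ and $M^\alpha$, set to $+\infty$ unless $\nabla\cdot u=f_\ve$, respectively $\nabla\cdot u=\mu$.

\begin{thm}\label{main}
Let $(f_\ve)\subset L^2_0$ be bounded in $L^1$ and converge weakly to a measure $\mu$ on $\Ob$. Assume one of the following:
\begin{itemize}
\item[(H1)] $\partial\Omega$ is of class $C^{1,\mathrm{Dini}}$ (for instance $C^{1,s}$ with $s>0$);
\item[(H2)] $\delta^d\int_{\{\dist(x,\partial\Omega)<\delta\}}f_\ve^2$ is bounded.
\end{itemize}
Then the following hold as $\ve\to0$, with $c_0$ given by \eqref{c0}.
\begin{enumerate}
\item $\overline M^\alpha_\ve-\ve^{\gamma_2}D(f_\ve)$ $\Gamma$-converges to $c_0\overline M^\alpha$ in $\Md$.
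\item Every family of minimizers of $\overline M^\alpha_\ve$ is bounded in $L^1$, hence relatively compact in $\Md$. Its cluster points minimize $\overline M^\alpha$, and
\[
d^\alpha_\ve(f_\ve)=\ve^{\gamma_2}D(f_\ve)+c_0\,d^\alpha(\mu)+o(1).
\]
\item $\overline M^\alpha_\ve$ itself $\Gamma$-converges to $c_0\overline M^\alpha$ if and only if \eqref{growth} holds.
\end{enumerate}
\end{thm}

In a smooth domain there is thus no hypothesis beyond weak convergence. Condition (H2) holds if the $f_\ve$ are supported in a fixed compact subset of $\Omega$, or if $\|f_\ve\|_{L^\infty}\le C\delta^{-d}$. If neither (H1) nor (H2) is assumed, compactness can fail (Remark \ref{corner}). In smooth domains the mass bound takes a simple form.

\begin{thm}\label{mass}
Assume (H1). There is $C=C(d,\alpha,\Omega)$ such that, for all $\ve>0$ and $f\in L^2_0$, every minimizer $u$ of $\Me$ under the constraint $\nabla\cdot u=f$ satisfies $\|u\|_{L^1}\le C\|f\|_{L^1}$.
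\end{thm}

The main tool of \cite{Mon} is the following bound, for probability densities $f^\pm$ on a cube and $f=f^+-f^-$:
\[
d^\alpha_\ve(f)\le C\,H\big(W_1(f^+,f^-)^{1-d(1-\alpha)}+\ve^{\gamma_2}\|f\|_{L^2}^2\big),\qquad H(x)=x+x^\lambda,\quad 0<\lambda<1 .
\]
The natural choice $H(x)=x$ is left open there. It follows from the next theorem and the inequality $d^\alpha\le CW_1^{1-d(1-\alpha)}$ of \cite{MS}.

\begin{thm}\label{equiv}
There is $C=C(d,\alpha,\Omega)$ such that, for all $\ve>0$ and $f\in L^2_0$,
\[
C^{-1}\big(d^\alpha(f)+\ve^{\gamma_2}\|f\|_{L^2}^2\big)\le d^\alpha_\ve(f)\le C\big(d^\alpha(f)+\ve^{\gamma_2}\|f\|_{L^2}^2\big).
\]
\end{thm}

Section \ref{setting} collects the definitions and the known results that we use. In Section \ref{local} we cover $\Omega$ by balls adapted to a given flow, and in Section \ref{comparison} we deduce Theorem \ref{equiv}. Section \ref{masssec} contains the main argument, a way of erasing the cycles of an $H^1$ field, and the proof of Theorem \ref{mass}. Theorem \ref{main} is proved in Section \ref{gamma}.

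\section{Mathematical setting}\label{setting}

Functions on $\Omega$ are extended by zero, $\|\cdot\|_s$ is the $L^s$ norm, balls are closed, and $L=\operatorname{diam}\Omega$. Constants $c,C$ depend on $d$, $\alpha$, $\Omega$ and on the bounds named in the statement being proved. In Sections \ref{setting}--\ref{masssec} they do not change when $\Omega$ is dilated.

\paragraph{The branched transportation energy.}
The space $\Md$ consists of the finite vector measures on $\Ob$ whose divergence in $\R^d$ is a finite measure. Convergence means weak convergence of the measures and of their divergences. It is metrizable on bounded sets, and $\Gamma$-convergence is understood sequentially. If $u=\theta\,\mathbf t\,\mathcal H^1|_\Sigma$, with $\Sigma$ rectifiable, $\theta\geq0$ and $\mathbf t$ a unit tangent field, then $M^\alpha(u)=\int_\Sigma\theta^\alpha d\mathcal H^1$. Otherwise $M^\alpha(u)=+\infty$. We use four standard facts.

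\begin{itemize}
\item[(a)] $M^\alpha$ is subadditive. It is lower semicontinuous, also when restricted to an open set \cite{Xia04,BCM}.
\item[(b)] If $\mu(\Ob)=0$ and $\mu$ is supported in a ball of radius $r$, then $d^\alpha(\mu)\le Cr\,|\mu|(\Ob)^\alpha$. Moreover $d^\alpha$ is sequentially weakly continuous \cite{Xia03,BCM}. In a Lipschitz domain, the segments of Xia's dyadic construction are replaced by curves in $\Ob$ of comparable length.
\item[(c)] The cycles of $u$ can be removed without changing $\nabla\cdot u$ or increasing $\theta$. If $u$ is acyclic and rectifiable, then $\theta\le|\nabla\cdot u|(\Ob)$ $\mathcal H^1$-a.e., since $u$ is a superposition of simple curves of total weight $\frac12|\nabla\cdot u|(\Ob)$ \cite{Smi}. Restrictions of acyclic flows are acyclic.
\item[(d)] If $M^\alpha(u)<\infty$, there are finite weighted graphs $P_k$ in $\Omega$ with $P_k\to u$ in $\Md$ and $M^\alpha(P_k)\to M^\alpha(u)$.
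\end{itemize}
For graphs in a large cube containing $\Ob$, (d) is proved in \cite{MW}. By (a), their energy outside any neighbourhood of $\Ob$ tends to $0$. By the coarea formula they can be cut along level sets of $\dist(\cdot,\Omega)$, at levels tending to $0$, where their total multiplicity tends to $0$. The discarded parts converge to $0$, again by (a). One then pushes the graphs into $\Omega$ by diffeomorphisms tending to the identity in $C^1$, and replaces the edges by inscribed polygonal lines.

\paragraph{The functionals $\Me$.}
We set $\Me=+\infty$ outside $H^1_0$. The exponents are
\begin{equation}\label{exponents}
\gamma_1=(d-1)(1-\alpha),\qquad\gamma_2=3-d+\alpha(d-1),\qquad\beta=\frac{2-2d+2\alpha d}{\gamma_2}\in(0,1),
\end{equation}
and the constant in the limit is
\begin{equation}\label{c0}
c_0=\inf\Big\{\int_{\R^{d-1}}W^\beta+|\nabla W|^2\;:\;0\le W\in H^1(\R^{d-1}),\ \int W=1\Big\}>0 .
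\end{equation}
The following lower bound is due to Oudet and Santambrogio \cite{OS} for $d=2$ and to Monteil \cite{Thesis} in general. We apply their result in a ball containing $\Ob$.

\begin{thm}\label{liminf}
If $u_\ve\in H^1_0$ and $u_\ve\to u$ in $\Md$, then $\liminf\Me(u_\ve)\ge c_0M^\alpha(u)$.
\end{thm}

\paragraph{Rescaling.}
Put $e(u)=|u|^\beta+|\nabla u|^2$ and $E(u)=\int e(u)$. If $u(x)=\delta^{1-d}\tilde u(x/\delta)$ and $f(x)=\delta^{-d}\tilde f(x/\delta)$, then $\nabla\cdot u=f$ in $\Omega$ is equivalent to $\nabla\cdot\tilde u=\tilde f$ in $\Omega/\delta$, and
\begin{equation}\label{scaling}
\begin{gathered}
\Me(u)=\delta E(\tilde u),\qquad\|u\|_1=\delta\|\tilde u\|_1,\qquad d^\alpha(f)=\delta\, d^\alpha(\tilde f),\\
\|f\|_1=\|\tilde f\|_1,\qquad\delta^d\|f\|_2^2=\|\tilde f\|_2^2,\qquad\ve^{\gamma_2}D(f)=\delta D(\tilde f).
\end{gathered}
\end{equation}
In Sections \ref{local}--\ref{masssec} we therefore work with $E$, in an arbitrary dilate of $\Omega$. A tube of radius $r$ then carries a flux of order $r^p$, and a piece of it of length $r$ has energy of order $r^q$, where
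\begin{equation}\label{pq}
p=\frac{d+1}{2-\alpha},\qquad q=2p-d=1+\alpha p=d+\frac{2\beta}{2-\beta},\qquad d<p<q<p+1 .
\end{equation}

\paragraph{The divergence equation.}
For $x\in\Ob$ and $r\le L$ we have $|\Omega\cap B(x,r)|\ge cr^d$. For every $r>0$ there is an open set $U$, with $\Omega\cap B(x,r)\subset U\subset\Omega\cap B(x,Cr)$, which is either $\Omega$ or star-shaped with respect to a ball of radius $cr$. Bogovski\u\i's theorem \cite[Section III.3]{Galdi} on $U$ shows that, if $F\in L^2_0$ vanishes outside $B(x,r)$, there is $w\in H^1_0$ vanishing outside $B(x,Cr)$ with
\begin{equation}\label{bog}
\nabla\cdot w=F,\qquad\|\nabla w\|_2\le C\|F\|_2,\qquad\int|w|^\beta\le Cr^{q(1-\beta/2)}\|F\|_2^\beta .
\end{equation}
The last bound follows from the second by the H\"older and Poincar\'e inequalities.

Let $Sf$ be the minimizer in the definition of $D(f)$. The operator $S$ is linear, and $\int\nabla Sf:\nabla v=0$ for all divergence free $v\in H^1_0$. Hence
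\begin{equation}\label{pyth}
\|\nabla u\|_2^2=D(f)+\|\nabla(u-Sf)\|_2^2\quad\text{if }\nabla\cdot u=f,\qquad \tfrac1d\|f\|_2^2\le D(f)\le C\|f\|_2^2 .
\end{equation}
There is a pressure $\pi\in L^2_0$ such that $\int\nabla Sf:\nabla w=\int\pi\,\nabla\cdot w$ for all $w\in H^1_0$. Under (H1), the Green function bounds of Choi and Dong \cite[Section 3]{CD} give
\begin{equation}\label{green}
|Sf(x)|\le C\int\frac{|f(y)|}{|x-y|^{d-1}}\,dy,\qquad|\nabla Sf(x)|+|\pi(x)|\le C\int\frac{|f(y)|}{|x-y|^{d}}\,dy ,
\end{equation}
the first a.e.\ in $\Omega$ and the second a.e.\ outside the support of $f$.

\section{Local estimates}\label{local}

\subsection{A covering adapted to the energy}

Let $\nu$ be a finite measure on $\Ob$ such that $\nu(\Ob)\le L^q$ and $\nu\ge\sigma\,dx$ on $\Omega$ for some $\sigma>0$. No constant will depend on $\nu$ or $\sigma$.

\begin{lem}\label{cover}
There are disjoint balls $B_i=B(x_i,r_i)$, $1\le i\le N$, with $x_i\in\Ob$ and $L\ge r_1\ge\dots\ge r_N$, such that the balls $3B_i$ cover $\Ob$ and
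\begin{equation}\label{stop}
\nu(B_i)=r_i^q,\qquad\nu(B(x_i,r))\le r^q\quad\text{for all }r\ge r_i .
\end{equation}
\end{lem}

\begin{proof}
For $x\in\Ob$, let $r(x)\le L$ be the largest $r$ such that $\nu(B(x,r))\ge r^q$. The ball $B(x,r(x))$ satisfies \eqref{stop}, and $\inf r(x)>0$ because $q>d$. Among the balls $B(x,r(x))$ disjoint from those already chosen, choose one whose radius is at least half of the supremum, and repeat. The process stops after finitely many steps. Each $B(x,r(x))$ meets a chosen ball $B_i$ with $2r_i\ge r(x)$, so that $x\in3B_i$. It remains to relabel the balls.
\end{proof}

Fix $\Lambda\ge1$. As the balls are disjoint, the $\Lambda B_j$ with radii in a given dyadic range have bounded overlap, and
\begin{equation}\label{pack}
\sum\big\{r_j^d\;:\;j\ge i,\ \Lambda B_j\cap\Lambda B_i\ne\emptyset\big\}\le Cr_i^d .
\end{equation}
Balls of different sizes may overlap many times. The next lemma shows that this is harmless.

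\begin{lem}\label{sum}
If $G_i$ vanishes outside $\Lambda B_i$ and $\|G_i\|_2\le\tau_ir_i^{q/2}$ with $\tau_i\le K$, then $\|\sum_iG_i\|_2^2\le C\sum_i\tau_ir_i^q$.
\end{lem}

\begin{proof}
Let $J_{i,m}$ be the set of $j\ge i$ such that $\Lambda B_j$ meets $\Lambda B_i$ and $2^{-m-1}<r_j/r_i\le2^{-m}$. By bounded overlap and \eqref{pack},
\[
\Big\|\sum_{j\in J_{i,m}}|G_j|\Big\|_2^2\le C\sum_{j\in J_{i,m}}r_j^q\le C2^{-m(q-d)}r_i^q .
\]
Since $q>d$, we get $\|\sum_iG_i\|_2^2\le2\sum_i\|G_i\|_2\sum_{m\ge0}\|\sum_{j\in J_{i,m}}|G_j|\|_2\le C\sum_i\tau_ir_i^q$.
\end{proof}

\begin{lem}\label{glue}
Let $F_i\in L^2_0$ vanish outside $12B_i$, with $\|F_i\|_2\le\tau_ir_i^{q/2}$ and $\tau_i\le K$. There are $w_i\in H^1_0$ vanishing outside $CB_i$ such that
\[
\nabla\cdot w_i=F_i,\qquad\|\nabla w_i\|_2\le C\tau_ir_i^{q/2},\qquad E\Big(\sum_iw_i\Big)\le C\sum_i\tau_i^\beta r_i^q .
\]
\end{lem}

\begin{proof}
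Take $w_i$ from \eqref{bog}. Use the subadditivity of $|\cdot|^\beta$ for the first term of the energy and Lemma \ref{sum} for the second.
\end{proof}

\begin{lem}\label{size}
If $u\in H^1_0$ and $\nu\ge e(u)\,dx$, then $\|u\|_{L^2(4B_i)}\le Cr_i^{1+q/2}$ and $\|u\|_{L^1(4B_i)}\le Cr_i^{p+1}$.
\end{lem}

\begin{proof}
Let $\bar u$ be the mean of $u$ on $4B_i$. By \eqref{stop} and the Poincar\'e inequality, the mean of $|u-\bar u|^2$ on $4B_i$ is at most $Cr_i^{q+2-d}$. Average the inequality $|\bar u|^\beta\le|u|^\beta+|u-\bar u|^\beta$ over $4B_i$. Since $(q+2-d)\beta/2=q-d$, this gives $|\bar u|^\beta\le Cr_i^{q-d}$, that is, $|\bar u|^2\le Cr_i^{q+2-d}$. Both bounds follow.
\end{proof}

\subsection{Fluxes between the balls}

Let $\chi_i$ be a smooth function with values in $[0,1]$, equal to $1$ on $3B_i$ and supported in $4B_i$, with $|\nabla\chi_i|\le C/r_i$. Put
\[
\psi_i=\chi_i\prod_{j<i}(1-\chi_j),\qquad h_{ij}=\psi_i\nabla\psi_j-\psi_j\nabla\psi_i,\qquad\rho_i=\frac{\ind_{\Omega\cap B_i}}{|\Omega\cap B_i|}.
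\]
The sum $\sum_i\psi_i$ is at most $1$ everywhere and equals $1$ on $\Ob$. Hence $\sum_jh_{ij}=-\nabla\psi_i$ on $\Ob$. Note that $\psi_j=0$ on $B_i$ if $j>i$, and that $\|\rho_i\|_2\le Cr_i^{-d/2}$. Summing over dyadic ranges of radii, we find $|\nabla\psi_i|\le\sum_{j\le i}|\nabla\chi_j|\le C/r_i$.

For $j<i$ define
\[
a_{ij}=\sup_{4B_i}\big(\psi_j+r_i|\nabla\psi_j|\big),\qquad c_{ij}=c_{ji}=a_{ij}r_i^p ,
\]
and put $c_{ii}=0$. These numbers vanish unless $4B_i$ meets $4B_j$, and in that case $a_{ij}\le\psi_j(x_i)+Cr_i/r_j$. For fixed $i$, each dyadic range of radii contains at most $C$ such indices $j<i$. Thus $\sum_{j<i}a_{ij}\le C$. Write $i\vee j=\max(i,j)$ for the index of the smaller ball. Using \eqref{pack} and $p>d$, we obtain
\begin{equation}\label{cap}
\sum_jc_{ij}\le Cr_i^p,\qquad|h_{ij}|\le Cc_{ij}\,r_{i\vee j}^{-p-1}\,\ind_{4B_{i\vee j}} .
\end{equation}
Moreover $4B_{i\vee j}\subset12B_i$ whenever $c_{ij}\neq0$.

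\begin{lem}\label{atoms}
Let $T\in\Md$ have divergence $f\in L^2_0$. Assume that $|T|(4B_i)\le Kr_i^{p+1}$ and $\|f\|_{L^2(4B_i)}\le Kr_i^{q/2}$ for all $i$. Then the numbers $t_{ij}=\int h_{ij}\cdot dT$ satisfy
\begin{equation}\label{flux}
t_{ij}=-t_{ji},\qquad|t_{ij}|\le Cc_{ij},\qquad\sum_jt_{ij}=\int\psi_if .
\end{equation}
Moreover $f=\sum_iF_i$, where $F_i\in L^2_0$ vanishes outside $12B_i$ and $\|F_i\|_2\le Cr_i^{q/2}$.
\end{lem}

\begin{proof}
The relations \eqref{flux} follow from \eqref{cap} and $\sum_jh_{ij}=-\nabla\psi_i$. Put $F_i=\psi_if-\sum_jt_{ij}\rho_{i\vee j}$. By \eqref{flux}, $\int F_i=0$ and $\sum_iF_i=f$. The terms with $j<i$ add up to a function of norm at most $Cr_i^{p-d/2}=Cr_i^{q/2}$. The nonzero terms with $j>i$ have disjoint supports and squared norms at most $Cr_j^q$. We conclude by \eqref{pack}.
\end{proof}

\section{Estimate between $d^\alpha_\ve$ and $d^\alpha$}\label{comparison}

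We prove Theorem \ref{equiv}. By \eqref{scaling} we may take $\ve=1$.

\paragraph{Upper bound.}
Let $\nabla\cdot T=f$, with $T=\theta\,\mathbf t\,\mathcal H^1|_\Sigma$ and $M^\alpha(T)<\infty$. By (c) we may assume that $T$ is acyclic. Put $\nu=\theta^\alpha\mathcal H^1|_\Sigma+(f^2+\sigma)\,dx|_\Omega$. It is enough to find $w\in H^1_0$ with $\nabla\cdot w=f$ and $E(w)\le C\nu(\Ob)$, since we can then let $\sigma\to0$. If $\nu(\Ob)>L^q$, such a field is given by \eqref{bog} with $r=L$.

Otherwise we use the covering of Section \ref{local}. By \eqref{stop}, $\|f\|_{L^2(5B_i)}\le Cr_i^{q/2}$, and so $\|f\|_{L^1(5B_i)}\le Cr_i^p$. By the coarea formula and slicing, there is a ball $B=B(x_i,s)$ with $4r_i<s<5r_i$ such that
\[
\sum_{\Sigma\cap\partial B}\theta^\alpha\le Cr_i^{q-1}=Cr_i^{\alpha p},\qquad|\nabla\cdot(\ind_BT)|(\Ob)\le\|f\|_{L^1(B)}+\sum_{\Sigma\cap\partial B}\theta\le Cr_i^p .
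\]
As $\ind_BT$ is acyclic, $\theta\le Cr_i^p$ on $\Sigma\cap4B_i$. Therefore
\[
|T|(4B_i)\le Cr_i^{p(1-\alpha)}\nu(4B_i)\le Cr_i^{p+1}.
\]
Lemmas \ref{atoms} and \ref{glue} now give $w$ with $\nabla\cdot w=f$ and $E(w)\le C\sum_ir_i^q\le C\nu(\Ob)$.

\paragraph{Lower bound.}
Let $u\in H^1_0$ with $\nabla\cdot u=f$, and put $\nu=(e(u)+\sigma)\,dx|_\Omega$. We have $\|f\|_2^2\le d\,E(u)$, so it is enough to prove that $d^\alpha(f)\le C\nu(\Ob)$. If $\nu(\Ob)>L^q$, then by (b),
\[
d^\alpha(f)\le CL\big(L^{d/2}\|f\|_2\big)^\alpha=CL^{q(1-\alpha/2)}\|f\|_2^\alpha\le C\nu(\Ob).
\]
Otherwise, Lemma \ref{size} allows us to apply Lemma \ref{atoms} with $T=u$. Since $\|F_i\|_1\le Cr_i^p$, (a) and (b) give
\[
d^\alpha(f)\le\sum_id^\alpha(F_i)\le C\sum_ir_i^{1+\alpha p}=C\sum_ir_i^q\le C\nu(\Ob).\tag*{\qed}
\]

\section{A bound on the mass of minimizers}\label{masssec}

If a field $u$ carries a flux much larger than $\|\nabla\cdot u\|_1$, most of this flux belongs to cycles. We look for a cut-off function $\phi$ such that $\phi u$ is almost divergence free, so that $(1-\phi)u$ is almost a competitor. The values of $\phi$ come from a problem on the finite network formed by the balls $B_i$.

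\subsection{Circulations in an almost balanced network}

The vectors $y$ and $z$ below are the equilibrium potentials of a killed Markov chain and of its time reversal. Such potentials and the associated capacity are classical tools for non-reversible chains \cite{GL}, and the products $z_ik_{ij}y_j$ are analogous to the reactive currents of \cite{MSV}.

\begin{lem}\label{network}
Let $I=\{1,\dots,N\}$ and $K>0$. Let $k_{ij}\ge0$ satisfy $k_{ii}=0$ and $\sum_i|\sum_j(k_{ij}-k_{ji})|\le K$. For every $n\ge1$ there are sets $\{1\}\subset A_0\subset\dots\subset A_n=I$ with the following property. For each $m\in\{1,\dots,n\}$ there are $y,z\in[0,1]^I$, vanishing outside $A_m$, such that
\begin{gather}
y_i,z_i\ge2^{-m}\quad\text{for }i\in A_{m-1},\label{n1}\\
\sum_j(k_{ij}z_iy_j-k_{ji}z_jy_i)=0\quad\text{for }i\in I,\label{n2}\\
\sum_{i,j}k_{ij}\big[(y_i-y_j)^2+(z_i-z_j)^2\big]\le CK,\label{n3}
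\end{gather}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Put $k_i=\max(\sum_jk_{ij},\sum_jk_{ji})+K/N$, and define a matrix $\K$ by $(\K y)_i=k_iy_i-\sum_jk_{ij}y_j$. Its row sums $s_i$ and column sums $s_i'$ are positive, and $\sum_is'_i\le2K$.

For a set $A\ni1$, let $y=y^A$ solve
\[
y_1=1,\qquad y=0\text{ outside }A,\qquad(\K y)_i=0\text{ for }i\in A\setminus\{1\}.
\]
Define $z=z^A$ in the same way with $\K^T$. By strict diagonal dominance, these problems obey the comparison principle and are solved by convergent Neumann series. In particular $0\le y,z\le1$. Summing the series gives
\begin{equation}\label{loops}
(\K y)_1=(\K^Tz)_1=k_1-\sum_{l\ge1}\ \sum_{i_1,\dots,i_l\in A\setminus\{1\}}\frac{k_{1i_1}k_{i_1i_2}\cdots k_{i_l1}}{k_{i_1}\cdots k_{i_l}}=:\kappa(A).
\end{equation}
The left-hand side of \eqref{n2} equals $y_i(\K^Tz)_i-z_i(\K y)_i$, which vanishes for every $i$. Next,
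\[
\kappa(A)=y\cdot\K y=\frac12\sum_{i,j}k_{ij}(y_i-y_j)^2+\frac12\sum_i(s_i+s_i')y_i^2 ,
\]
and the same identity holds for $z$. So the left-hand side of \eqref{n3} is at most $4\kappa(A)$. For $A=I$ we have $\kappa(I)=\sum_i(\K y)_i=\sum_js_j'y_j\le2K$.

Now let $0<t<1$, $A'=\{i:y^A_i\ge t\}$ and $A''=\{i:z^A_i\ge t\}$. The vector $\tilde y=(y^A-t)/(1-t)$ equals $1$ at the index $1$, is negative outside $A'$, and satisfies $\K\tilde y\le0$ on $A'\setminus\{1\}$. Hence $\tilde y\le y^{A'}$, with equality at the index $1$, and
\[
\kappa(A')=(\K y^{A'})_1\le(\K\tilde y)_1\le\frac{\kappa(A)}{1-t}.
\]
The same bound holds for $\kappa(A'')$. A loop in \eqref{loops} which leaves $A'\cap A''$ must leave $A'$ or $A''$. Therefore
\[
\kappa(A'\cap A'')\le\kappa(A')+\kappa(A'')-\kappa(A)\le\frac{1+t}{1-t}\,\kappa(A).
\]
Start from $A_n=I$, and define $A_{m-1}$ as the set $A'\cap A''$ associated with $A=A_m$ and $t=2^{-m}$. Then \eqref{n1} holds for $y^{A_m}$ and $z^{A_m}$. Finally, every $\kappa(A_m)$ is at most $2K\prod_{l\ge1}\frac{1+2^{-l}}{1-2^{-l}}$, and this product converges.
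\end{proof}

\subsection{Almost minimizers with data bounded in $L^1\cap L^2$}

\begin{prop}\label{key}
Let $u\in H^1_0$ and $f=\nabla\cdot u$. Assume that $\|f\|_1+\|f\|_2\le K$ and that
\begin{equation}\label{almost}
E(u)\le E(u-v)+K(1+\|\nabla v\|_2)\qquad\text{for all divergence free }v\in H^1_0 .
\end{equation}
Then $\|u\|_1\le CE(u)$.
\end{prop}

\begin{proof}
We may assume that $u\ne0$. Put $\nu=(e(u)+\sigma)\,dx|_\Omega$, where $\sigma|\Omega|=\min(1,E(u))$.

Suppose first that $\nu(\Omega)>L^q$. Take $w$ from \eqref{bog} with $F=f$ and $r=L$. Then \eqref{almost} with $v=u-w$ gives
\[
\nu(\Omega)\le C+C\nu(\Omega)^{1-\beta/2}+C\nu(\Omega)^{1/2}.
\]
Thus $L^q<\nu(\Omega)\le C$, and the Poincar\'e inequality yields
\[
\|u\|_1\le CL^{1+d/2}\nu(\Omega)^{1/2}\le CL^{p+1-q}\nu(\Omega)\le CE(u).
\]

From now on $\nu(\Omega)\le L^q$, and we use the covering of Section \ref{local}. By Lemma \ref{size},
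\[
\|u\|_1\le C\sum_ir_i^{p+1}\le Cr_1^{p+1-q}\,\nu(\Omega).
\]
It is therefore enough to prove that $r_1\le C$. We assume that $r_1\ge1$ and put $\lambda=r_1^{q-p}\geq1$.

\paragraph{First step: the cut-off function.}
By Lemmas \ref{size} and \ref{atoms}, the numbers $t_{ij}=\int u\cdot h_{ij}$ satisfy \eqref{flux}. Fix $C_1\ge1$ such that $|t_{ij}|\le C_1c_{ij}$, and put
\[
k_{ij}=C_1c_{ij}+\tfrac12t_{ij}\ge\tfrac12c_{ij}.
\]
Then $\sum_j(k_{ij}-k_{ji})=\int\psi_if$, so Lemma \ref{network} applies. Fix $n$ and $m$, write $A=A_m$, and let $y,z$ be the corresponding vectors. Define
\[
\phi_i=y_iz_i,\qquad\phi=\sum_i\phi_i\psi_i,\qquad\omega_{ij}=|y_i-y_j|+|z_i-z_j|,\qquad\eta_i=r_i^{-p}\sum_jc_{ij}\omega_{ij}.
\]
We have $0\le\phi\le1$ and $|\phi_i-\phi_j|\le\omega_{ij}\le2$. By \eqref{cap}, $\eta_i\le C$. By \eqref{cap}, the Cauchy--Schwarz inequality and \eqref{n3}, $\sum_i\eta_i^2r_i^p\le C$.

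All error terms will be dominated by the functions
\[
G_i=\psi_i|f|+\sum_jc_{ij}\omega_{ij}\,\tilde\rho_{i\vee j},\qquad\text{where}\quad\tilde\rho_j=\rho_j+r_j^{-p-1}|u|\ind_{4B_j}.
\]
The function $G_i$ vanishes outside $12B_i$, and $\|\tilde\rho_j\|_2\le Cr_j^{-d/2}$ by Lemma \ref{size}. The sum over $j<i$ has norm at most $C\eta_ir_i^{q/2}$. To the sum over $j>i$ we apply Lemma \ref{sum}, with the bounded coefficients $Cc_{ij}\omega_{ij}r_j^{-p}$. Its squared norm is at most $C\sum_{j>i}c_{ij}\omega_{ij}r_j^{q-p}\le C\eta_ir_i^q$. Hence
\begin{equation}\label{Gi}
\|G_i\|_2\le C\tau_ir_i^{q/2},\qquad\text{where}\quad\tau_i=\eta_i^{1/2}+r_i^{-q/2}\|\psi_if\|_2\le C .
\end{equation}
The bound on $\tau_i$ uses \eqref{stop}. Moreover
\[
\sum_i\tau_i^4r_i^q\le C\sum_i\eta_i^2r_i^q+C\sum_i\|\psi_if\|_2^2\le C\lambda .
\]
Put $V(A)=\sum_{i\in A}r_i^q$. H\"older's inequality gives
\begin{equation}\label{err}
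\sum_{i\in A}\tau_i^\beta r_i^q\le C\mathcal E,\qquad\text{where}\quad\mathcal E=\lambda^{\beta/4}V(A)^{1-\beta/4}.
\end{equation}
Since $\tau_i\le C$, the same bound holds with $\tau_i$ or $\tau_i^2$ in place of $\tau_i^\beta$.

\paragraph{Second step: correction of the divergence.}
Define
\[
\Gamma_{ij}=\tfrac12(z_iy_j+z_jy_i)\,u\cdot h_{ij}+C_1c_{ij}(z_iy_j-z_jy_i)\,\rho_{i\vee j}.
\]
Then $\Gamma_{ij}=-\Gamma_{ji}$ and $\int\Gamma_{ij}=k_{ij}z_iy_j-k_{ji}z_jy_i$. Put
\[
F_i=\phi_i\,\nabla\cdot(\psi_iu)+\sum_j\Gamma_{ij}=\phi_i\psi_if+\sum_j\big(\Gamma_{ij}-\phi_i\,u\cdot h_{ij}\big).
\]
The first expression shows that $\sum_iF_i=\nabla\cdot(\phi u)$, that $F_i=0$ for $i\notin A$, and, by \eqref{n2}, that $\int F_i=0$. Both $z_iy_j$ and $z_jy_i$ differ from $\phi_i$ by at most $\omega_{ij}$. So the second expression and \eqref{cap} show that $|F_i|\le CG_i$.

Let $w=\sum_{i\in A}w_i$ be given by Lemma \ref{glue}. Then $E(w)\le C\mathcal E$, and the field $v=\phi u-w$ is divergence free.

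\paragraph{Third step: comparison of the energies.}
On $\Omega$ we have $\nabla\phi=\sum_{j<i}(\phi_j-\phi_i)h_{ij}$, where a term vanishes unless $i$ or $j$ belongs to $A$. Thus $|u||\nabla\phi|\le C\sum_{i\in A}G_i$, and $Z=\nabla w-u\otimes\nabla\phi$ satisfies
\[
|Z|\le\sum_{i\in A}\big(|\nabla w_i|+CG_i\big).
\]
The term of index $i$ vanishes outside $CB_i$ and has norm at most $C\tau_ir_i^{q/2}$. By \eqref{stop}, $\|\nabla u\|_{L^2(CB_i)}\le Cr_i^{q/2}$. Together with Lemma \ref{sum} and \eqref{err}, this gives
\[
\int|Z|^2+\int|Z||\nabla u|\le C\sum_{i\in A}\tau_ir_i^q\le C\mathcal E .
\]
Now $u-v=(1-\phi)u+w$ has gradient $(1-\phi)\nabla u+Z$, and $(1-\phi)^2\le(1-\phi)^\beta\le1-\beta\phi$. Therefore
\[
E(u-v)\le E(u)-\beta\int\phi\,e(u)+C\mathcal E .
\]
Also $\nabla v=\phi\nabla u-Z$, and $\phi$ vanishes outside $\bigcup_{i\in A}4B_i$, so $\|\nabla v\|_2^2\le CV(A)$. Since $1\le\lambda\le r_1^q\le V(A)$, we have $1+\|\nabla v\|_2\le C\mathcal E$. From \eqref{almost} and $\sigma|\Omega|\le1$ we conclude that
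\[
\int\phi\,d\nu\le C\mathcal E .
\]

\paragraph{End of the proof.}
On $\Omega\cap B_i$ we have $\psi_j=0$ for $j>i$. Hence $|\phi-\phi_i|\le\sum_{j<i}a_{ij}\omega_{ij}\le\eta_i\le\tau_i^2$ on this set. By \eqref{n1} and \eqref{stop},
\[
4^{-m}V(A_{m-1})\le\sum_{i\in A}\phi_i\,\nu(B_i)\le\int\phi\,d\nu+\sum_{i\in A}\tau_i^2r_i^q\le C\mathcal E .
\]
With $Y_m=V(A_m)/\lambda$ and $s=1-\beta/4<1$, this reads $Y_{m-1}\le C4^mY_m^s$. We have $Y_0\ge r_1^q/\lambda=r_1^p$ and $Y_n\le\nu(\Omega)$. Iterating, we find
\[
r_1^p\le\nu(\Omega)^{s^n}\prod_{m=1}^n(C4^m)^{s^{m-1}} .
\]
The product is bounded independently of $n$. Letting $n\to\infty$ gives $r_1\le C$.
\end{proof}

\subsection{Data bounded only in $L^1$}

We now remove the bound on $\|f\|_2$. The large values of $f$ are absorbed by a field which has small support and is almost orthogonal to the divergence free fields.

\begin{lem}\label{split}
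Let $L\ge1$ and $f\in L^2_0$ with $\|f\|_1\le K$. Assume either (H1) or $\|f\|_{L^2(\{\dist(x,\partial\Omega)<1\})}\le K$. Then $Sf=\xi+g$, where $\xi,g\in H^1_0$ and
\[
\int|\xi|+\int|\xi|^\beta+\|\nabla g\|_2+\|\nabla\cdot g\|_1\le C .
\]
\end{lem}

\begin{proof}
Put $f'=f$ in the first case and $f'=f\ind_{\{\dist(x,\partial\Omega)\ge1\}}$ in the second. The Calder\'on--Zygmund decomposition at height $K$ gives disjoint cubes $Q_k$, of sides $\ell_k$, such that
\[
\sum_k|Q_k|\le1,\qquad\int_{Q_k}|f'|\le2^dK|Q_k|,\qquad|f'|\le K\text{ a.e.\ outside }\bigcup_kQ_k .
\]
Put $f_k=f'\ind_{Q_k}$. As $f\in L^2$, we can keep finitely many of the cubes in such a way that $f_0=f-\sum_kf_k$ satisfies $\|f_0\|_1+\|f_0\|_2\le C$.

In this proof, $B_k$ is a ball of radius $2\sqrt d\,\ell_k$ centred in $Q_k\cap\Omega$. The function $\Psi=\sum_k\ind_{4B_k}$ satisfies $\|\Psi\|_1+\|\Psi\|_2\le C$. Indeed, if $\varphi\ge0$ has maximal function $\varphi^*$, then
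\[
\int\Psi\varphi\le C\sum_k\int_{Q_k}\varphi^*\le C\|\varphi\|_2 .
\]
We shall construct fields $\xi_k\in H^1_0$, vanishing outside $3B_k$, such that for all divergence free $v\in H^1_0$,
\begin{equation}\label{xik}
\|\xi_k\|_1\le C|Q_k|,\qquad|\nabla\cdot\xi_k-f_k|\le C\ind_{3B_k},\qquad\Big|\int\nabla\xi_k:\nabla v\Big|\le C\int_{4B_k}|\nabla v| .
\end{equation}
This is enough. Put $\xi=\sum_k\xi_k$ and $g=Sf-\xi$. Then $\|\xi\|_1+|\{\xi\ne0\}|\le C$, which also bounds $\int|\xi|^\beta$. Next, $|\nabla\cdot g|\le|f_0|+C\Psi$ is bounded in $L^1\cap L^2$. The field $v=g-S(\nabla\cdot g)$ is divergence free, so
\[
\|\nabla v\|_2^2=\int\nabla g:\nabla v=-\int\nabla\xi:\nabla v\le C\|\Psi\|_2\|\nabla v\|_2 .
\]
Together with \eqref{pyth}, this gives $\|\nabla g\|_2\le C$.

\emph{Construction under (H1).} Let $b_k\in L^2_0$ be $f_k$ minus a constant multiple of $\ind_{\Omega\cap B_k}$, so that $|b_k-f_k|\le C$. Let $\pi_k$ be the pressure associated with $Sb_k$. Take a cut-off function $\zeta_k$, equal to $1$ on $2B_k$ and supported in $3B_k$, with $|\nabla\zeta_k|\le C/\ell_k$. Put $\xi_k=\zeta_kSb_k$. By \eqref{green}, $\|\xi_k\|_1\le C\ell_k|Q_k|$, and
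\[
|Sb_k|\le C\ell_k,\qquad|\nabla Sb_k|+|\pi_k|\le C\qquad\text{outside }2B_k .
\]
This gives the first two bounds in \eqref{xik}. Let $\bar v$ be the mean of $v$ on $3B_k$ if $3B_k\subset\Omega$, and $\bar v=0$ otherwise. In the latter case $v$ vanishes on a fixed proportion of $4B_k$. In both cases $\|v-\bar v\|_{L^1(3B_k)}\le C\ell_k\|\nabla v\|_{L^1(4B_k)}$. Testing the equation of $Sb_k$ with $\zeta_k(v-\bar v)$, we get
\[
\int\nabla\xi_k:\nabla v=\int(Sb_k\otimes\nabla\zeta_k):\nabla v-\int\nabla Sb_k:\big((v-\bar v)\otimes\nabla\zeta_k\big)+\int\pi_k\nabla\zeta_k\cdot(v-\bar v).
\]
The third bound follows.

\emph{Construction in the second case.} Let $\Phi$ be the fundamental solution of the Laplacian, and let $\varrho_k$ be the normalized indicator function of $B(0,\ell_k/2)$. By the mean value property, $\Phi-\Phi*\varrho_k$ vanishes outside this ball, and its gradient is $O(|x|^{1-d})$. Since $\ell_k\le1$, the function $\varphi_k=(\Phi-\Phi*\varrho_k)*f_k$ belongs to $H^2$ and has compact support in $\Omega$. Put $\xi_k=\nabla\varphi_k$. Then $\|\xi_k\|_1\le C\ell_k|Q_k|$ and $\nabla\cdot\xi_k=f_k-\varrho_k*f_k$. Finally, $\int\nabla\xi_k:\nabla v=\int\Delta\varphi_k\,\nabla\cdot v=0$.
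\end{proof}

\begin{prop}\label{rough}
In the setting of Lemma \ref{split}, let $u\in H^1_0$ satisfy $\nabla\cdot u=f$. Then
\begin{equation}\label{renorm}
\big|E(u)-D(f)-E(u-\xi)\big|\le C+CE(u-\xi)^{1/2}.
\end{equation}
If $u$ minimizes $E$ under this constraint, then $\|u\|_1\le CL$.
\end{prop}

\begin{proof}
Put $\bar u=u-\xi$. By \eqref{pyth}, $E(u)-D(f)=\int|\bar u+\xi|^\beta+\|\nabla\bar u-\nabla g\|_2^2$. Lemma \ref{split} then gives
\begin{equation}\label{renorm2}
\Big|E(u)-D(f)-E(\bar u)+2\int\nabla\bar u:\nabla g\Big|\le C ,
\end{equation}
which implies \eqref{renorm}.

Let $u$ be a minimizer. Applying \eqref{renorm2} to $u$ and to $u-v$, we see that $\bar u$ satisfies \eqref{almost}, with a constant $C$ in place of $K$. Its divergence $\nabla\cdot g$ is bounded in $L^1\cap L^2$. Hence $\|\bar u\|_1\le CE(\bar u)$ by Proposition \ref{key}. By Theorem \ref{equiv} and (b), there is $w\in H^1_0$ with $\nabla\cdot w=\nabla\cdot g$ and $E(w)\le CL$. Taking $v=\bar u-w$ in \eqref{almost} gives $E(\bar u)\le CL$. Thus $\|u\|_1\le\|\xi\|_1+\|\bar u\|_1\le CL$.
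\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Multiplying $u$ by a positive constant turns $\Me$ into a multiple of some $M^\alpha_{\ve'}$. We may therefore assume that $\|f\|_1=1$. After the rescaling \eqref{scaling}, the claim is that $\|u\|_1\le CL$. For $L\ge1$ this is Proposition \ref{rough}.

Let $L<1$. By \eqref{green}, $\|Sf\|_1\le CL$. Comparing $u$ with $Sf$ and using \eqref{pyth}, we get $\|\nabla(u-Sf)\|_2^2\le\int|Sf|^\beta\le C$. Hence $\|u-Sf\|_1\le CL^{1+d/2}\le CL$.
\end{proof}

\begin{rmk}\label{corner}
Compactness fails in Lipschitz domains if nothing is assumed near the boundary. Let $\Omega\subset\R^2$ be a polygon with a re-entrant corner. Near the corner, the homogeneous Stokes system with zero boundary values has a finite energy solution with unbounded pressure \cite{Dauge}. Cutting off its stream function and its pressure, we obtain a divergence free $v\in H^1_0$ and an unbounded $\Pi\in L^2$ such that $F=-\Delta v+\nabla\Pi$ is bounded. Since $\int F\cdot Sf=-\int\Pi f$, the norm $\|Sf\|_1$ is unbounded on $\{f\in L^2_0:\|f\|_1\le\ve\}$. On the other hand, comparison with $Sf$ shows that a minimizer satisfies $\|u-Sf\|_1\le C_\ve\|Sf\|_1^{\beta/2}$. So there are data $f_\ve\to0$ in $L^1$ for which all minimizers satisfy $\|u_\ve\|_1\to\infty$.
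\end{rmk}

\section{A $\Gamma$-convergence result}\label{gamma}

We return to the fixed domain $\Omega$ and to the energies $\Me$. Let $\varrho_\delta$ be a standard mollifier supported in $B(0,\delta)$. The next lemma is the tube construction of \cite{OS}, with the correction at the nodes used in \cite{Mon}.

\begin{lem}\label{tubes}
Let $P$ be a finite weighted graph in $\Omega$ and let $c_1>c_0$. For small $\ve$ there are $v_\ve\in H^1_0$ such that $\nabla\cdot v_\ve=\varrho_\delta*(\nabla\cdot P)$, $v_\ve\to P$ in $\Md$, and
\[
\limsup\|v_\ve\|_1\le|P|(\Omega),\qquad\limsup\Me(v_\ve)\le c_1M^\alpha(P).
\]
\end{lem}

\begin{proof}
By truncation and mollification, there is $0\le W\in C_c^\infty(\R^{d-1})$ with $\int W=1$ and $\int W^\beta+|\nabla W|^2\le c_1$. We may assume that the edges of $P$ meet only at their endpoints. Consider an edge of multiplicity $\theta$, and choose coordinates $(x_1,x')$ in which it runs from $0$ to $le_1$. Put $R=\delta\theta^{1/p}$, and associate with the edge the field
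\[
\theta R^{1-d}\,W(x'/R)\,\big(\min\{1,\,x_1/\delta,\,(l-x_1)/\delta\}\big)_+\,e_1 .
\]
For $\delta<x_1<l-\delta$ it is divergence free, and its energy per unit length is at most $c_1\theta^\alpha$.

Let $\tilde v$ be the sum of these fields. Outside the balls of radius $C_P\delta$ centred at the vertices, they have disjoint supports. Inside these balls $\tilde v=O(\delta^{1-d})$ and $\nabla\tilde v=O(\delta^{-d})$, so the energy and the mass there are $O(\delta)$. In each ball, $\varrho_\delta*(\nabla\cdot P)-\nabla\cdot\tilde v$ has zero integral and $L^2$ norm $O(\delta^{-d/2})$. By \eqref{bog} and \eqref{scaling}, it is the divergence of a field with energy and mass $O(\delta)$. Add these fields to $\tilde v$, and use the elementary inequality
\begin{equation}\label{triangle}
\Me(v+w)^{1/2}\le\Me(v)^{1/2}+\Me(w)^{1/2}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
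For small $\ve$, the rescaled data satisfy the assumptions of Lemma \ref{split} with a fixed $K$. Scaling back, we obtain fields $\xi_\ve\in H^1_0$ such that, with $\bar f_\ve=f_\ve-\nabla\cdot\xi_\ve$,
\begin{equation}\label{fbar}
\|\xi_\ve\|_1\le C\delta,\qquad\|\bar f_\ve\|_1+\delta^{d/2}\|\bar f_\ve\|_2\le C .
\end{equation}
In particular $\xi_\ve\to0$ in $\Md$ and $\bar f_\ve\rightharpoonup\mu$. By \eqref{renorm}, every $u\in H^1_0$ with $\nabla\cdot u=f_\ve$ satisfies
\begin{equation}\label{renormeps}
\big|\Me(u)-\ve^{\gamma_2}D(f_\ve)-\Me(u-\xi_\ve)\big|\le C\delta+C\big(\delta\,\Me(u-\xi_\ve)\big)^{1/2}.
\end{equation}

\paragraph{The $\Gamma$-liminf inequality.}
Let $u_\ve\to u$ along a sequence on which $\overline M^\alpha_\ve(u_\ve)-\ve^{\gamma_2}D(f_\ve)$ is bounded above. Then $\nabla\cdot u=\mu$. By \eqref{renormeps}, $\Me(u_\ve-\xi_\ve)$ is bounded and differs from $\Me(u_\ve)-\ve^{\gamma_2}D(f_\ve)$ by $o(1)$. We conclude by applying Theorem \ref{liminf} to $u_\ve-\xi_\ve$.

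\paragraph{The $\Gamma$-limsup inequality.}
Let $\nabla\cdot u=\mu$ and $M^\alpha(u)<\infty$. Take graphs $P_k$ as in (d), and let $v_{k,\ve}$ be given by Lemma \ref{tubes} with $c_1=c_0+1/k$. The residual divergence
\[
F_{k,\ve}=\bar f_\ve-\varrho_\delta*(\nabla\cdot P_k)
\]
satisfies $\|F_{k,\ve}\|_1+\delta^{d/2}\|F_{k,\ve}\|_2\le K$. The constant $K$ does not depend on $k$, because the measures $\nabla\cdot P_k$ are bounded. Let $w_{k,\ve}$ minimize $\Me$ among the fields with divergence $F_{k,\ve}$. Proposition \ref{key} and Theorem \ref{equiv} give
\[
\|w_{k,\ve}\|_1\le C\Me(w_{k,\ve})\le C\big(d^\alpha(F_{k,\ve})+\delta\big).
\]
By (b), the right-hand side tends to $Cd^\alpha(\mu-\nabla\cdot P_k)$ as $\ve\to0$, and this limit tends to $0$ as $k\to\infty$. Choose $k=k(\ve)\to\infty$ slowly enough, and put $\bar u_\ve=v_{k,\ve}+w_{k,\ve}$. Then $\nabla\cdot\bar u_\ve=\bar f_\ve$ and $\bar u_\ve\to u$ in $\Md$. By \eqref{triangle}, $\limsup\Me(\bar u_\ve)\le c_0M^\alpha(u)$. By \eqref{renormeps}, $\bar u_\ve+\xi_\ve$ is a recovery sequence. This proves the first statement.

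\paragraph{End of the proof.}
The rescaled domain has diameter $L/\delta$. By Proposition \ref{rough} and \eqref{scaling}, every minimizer therefore satisfies $\|u_\ve\|_1\le C\delta\cdot L/\delta=CL$. The divergences $f_\ve$ are bounded in $L^1$, so the minimizers are relatively compact in $\Md$. Subtracting a constant from a functional does not change its minimizers. The second statement thus follows from the first by the fundamental theorem of $\Gamma$-convergence.

By \eqref{pyth}, condition \eqref{growth} is equivalent to $\ve^{\gamma_2}D(f_\ve)\to0$. If it holds, then $\overline M^\alpha_\ve$ $\Gamma$-converges to $c_0\overline M^\alpha$ by the first statement. Conversely, assume this convergence. Take $u$ with $\overline M^\alpha(u)<\infty$, which exists by (b), and a recovery sequence for $u$. The $\Gamma$-liminf inequality of the first statement gives
\[
c_0M^\alpha(u)\le c_0M^\alpha(u)-\limsup\ve^{\gamma_2}D(f_\ve),
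\]
and \eqref{growth} follows.
\end{proof}

\begin{rmk}\label{slip}
The papers \cite{San,OS,Mon} allow all fields in $H^1(\Omega)$ with $u\cdot n=0$ on $\partial\Omega$, although the recovery sequences for graphs in \cite{Mon} lie in $H^1_0$. Under (H2), minimizers in this larger class are also bounded in $L^1$. The proof is the same: define $S$ and $D$ in that class, and in Lemma \ref{size} use the Poincar\'e inequality on the sets $U$ of Section \ref{setting}. The global Poincar\'e inequality remains valid because $\int u=-\int x\,\nabla\cdot u$. The $\Gamma$-limit, however, changes for measures which charge $\partial\Omega$. Half of a tube of flux $2\theta$, laid along a flat part of the boundary, costs only $2^{\alpha-1}c_0\theta^\alpha$ per unit length. This is why Theorem \ref{main} is stated in $H^1_0$.
\end{rmk}

\end{document}
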